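\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}

\numberwithin{equation}{section}

\begin{document}

\title{A L\'evy--Gromov inequality for minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C20;\, 49Q20, 58J50}

\keywords{Isoperimetric inequality, minimal hypersurface, positive curvature}

\begin{abstract}
We prove a L\'evy--Gromov isoperimetric inequality for minimal hypersurfaces in closed manifolds of sectional curvature at least one, for all volumes up to an explicit threshold. The inequality is optimal for every value of the ambient volume, and equality characterizes totally geodesic balls in the round sphere. A related sharp eigenvalue estimate holds up to the volume of the model hemisphere.
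\end{abstract}

\maketitle

\baselineskip=16.4pt
\parskip=3pt

\section{Introduction}

The isoperimetric inequality for minimal submanifolds has seen much progress in recent years. Brendle \cite{B21} proved it with the sharp constant in Euclidean space, in codimension at most two. Han and Xu \cite{HX} reached codimension four, and Li, Wu and Zhou \cite{LWZ} treated surfaces of any codimension. In \cite{B23}, Brendle extended his theorem to complete manifolds of nonnegative sectional curvature, where the constant involves the asymptotic volume ratio.

That ratio vanishes on a closed manifold. Under a positive lower curvature bound, domains satisfy the L\'evy--Gromov inequality \cite{G}, and closed minimal submanifolds satisfy the volume bound of Heintze and Karcher \cite{HK}. For minimal submanifolds with boundary less is known. The inequality of Hoffman and Spruck \cite{HS} is not sharp, and requires an upper curvature bound and a lower bound on the injectivity radius. In a hemisphere, Choe and Gulliver \cite{CG} obtained inequalities for a weighted volume; see the survey \cite{Ch}. The sharp $L^2$ Sobolev inequality of Case and Mengesha \cite{CM} concerns ambient space forms. Our aim is to establish, for hypersurfaces, the counterpart of Brendle's theorem under a positive lower bound on the sectional curvature.

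Let $M$ be a closed connected Riemannian manifold of dimension $n+1\geq3$ with sectional curvature at least $1$, and put
\begin{equation}\label{e101}
\theta=\frac{|M|}{|\Sp^{n+1}|}\in(0,1].
\end{equation}
The boundary area and the volume of a ball of radius $R$ in $\Sp^n$ are
\begin{equation}\label{e102}
A(R)=|\Sp^{n-1}|\sin^{n-1}R,\qquad V(R)=\int_0^RA(t)\,dt.
\end{equation}
Let $\Sigma$ be a nonempty smooth compact $n$-manifold, with possibly empty boundary, immersed in $M$. It need not be connected or two-sided. Denote by $\II$ its second fundamental form and by $H=\tr\II$ its mean curvature vector. We call $\Sigma$ a \emph{standard cap of radius $R$} if $M$ is the unit sphere and $\Sigma$ is embedded as a ball of radius $R$ in an equator. Our main result is as follows.

\begin{theorem}\label{t101}
Suppose that $|\Sigma|=\theta V(R)$, where $0<R\leq R_0:=\arcsin(1/\sqrt3)$. Then
\begin{equation}\label{e103}
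|\partial\Sigma|+\int_\Sigma|H|\geq\theta A(R).
\end{equation}
Equality holds if and only if $\Sigma$ is a standard cap of radius $R$.
\end{theorem}

In particular, a minimal hypersurface in this range satisfies $|\partial\Sigma|/\theta\geq I(|\Sigma|/\theta)$, where $I$ is the isoperimetric profile of $\Sp^n$. Both the inequality and its range depend on $M$ only through $|M|$. By Remark \ref{r301}, the right hand side of \eqref{e103} is optimal for every $\theta$ and $R$.

We deduce Theorem \ref{t101} by studying the Robin eigenvalue
\begin{equation}\label{e104}
\lambda(R)=\inf\left\{\int_\Sigma|\nabla f|^2+\tan R\left(\int_{\partial\Sigma}f^2+\int_\Sigma|H|f^2\right)\,:\,\int_\Sigma f^2=1\right\}.
\end{equation}
For this quantity we have a sharp estimate at all radii below $\pi/2$.

\begin{theorem}\label{t102}
Suppose that $|\Sigma|\leq\theta V(R)$, where $0<R<\pi/2$. Then $\lambda(R)\geq n$, with equality if and only if $\Sigma$ is a standard cap of radius $R$. If $|\Sigma|=\theta V(R)$, then
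\begin{equation}\label{e105}
|\partial\Sigma|+\int_\Sigma|H|\geq\frac{n}{n+\tan^2R}\,\theta A(R).
\end{equation}
\end{theorem}

For example, a minimal hypersurface of volume less than $\theta|\Sp^n|/2$ has first Dirichlet eigenvalue greater than $n$. We do not prove the sharp inequality \eqref{e103} for $R>R_0$. For $R_0<R<\pi/2$ we obtain only \eqref{e105}; Remark \ref{r302} locates the obstruction.

The proofs use the Alexandrov--Bakelman--Pucci method, as developed for isoperimetric problems by Cabr\'e \cite{Ca} and Brendle \cite{B21,B23}. In place of the solution of a Neumann problem we take the first Robin eigenfunction $w$, whose logarithmic gradient was used for eigenvalue comparison by Bossel \cite{Bo} and Daners \cite{D}. We touch $w$ from above by multiples of $1-s\cos\dist(\cdot,q)$, where $q\in M$ and $0<s<1$. On the round sphere the reciprocals of these functions describe ellipsoids of eccentricity $s$ with a focus at the origin, which are the supporting surfaces in the near field reflector problem \cite{KO}. The main difference from \cite{B23} is that we integrate over $(q,s)$ with a weight that changes sign. As in \cite{HX}, we therefore treat the contact mapping as a transport of measures. The negative part of the weight is controlled by the monotonicity of the Jacobian.

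The paper is organized as follows. In Section 2 we construct the contact mapping, and prove the monotonicity of its Jacobian and a conservation law. In Section 3 we derive two integral estimates and prove Theorems \ref{t101} and \ref{t102}. The two closing remarks discuss optimality and the role of $R_0$. The standard facts of Riemannian geometry that we use can be found in \cite{P}.

\section{The contact mapping}

\subsection{Supporting functions}
Throughout this section we fix $r\in(0,\pi/2)$, put $\kappa=\tan r$, and let $w\in C^2(\Sigma)$ be a positive function satisfying
\begin{equation}\label{e201}
\Delta w+nw\geq\kappa|H|w\ \ \mbox{in }\Sigma,\qquad \partial_\nu w\leq-\kappa w\ \ \mbox{on }\partial\Sigma,
\end{equation}
where $\nu$ is the outer unit conormal. The operators $\nabla,\Delta$ refer to $\Sigma$, and $\bar\nabla$ refers to $M$. Functions on $M$ are pulled back to $\Sigma$ without change of notation. For $z,q\in M$ and $0<s<1$, set
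\[
k(z,q,s)=1-s\cos\dist(z,q)>0.
\]
Since $\dist\leq\pi$, this is an increasing function of the distance.

For an interior point $x\in\Sigma$ and a normal vector $y\in T_x^\perp\Sigma$, denote
\begin{equation}\label{e202}
Z=\nabla\log w(x)+y,\qquad S=|Z|,\qquad L=1+S^2.
\end{equation}
Let $\mathcal U$ be the set of triples $(x,y,\tau)$ with $Z\neq0$ and $0<\tau<2/L$. For such a triple, define $s>0$ and $d\in(0,\pi)$ by
\begin{equation}\label{e203}
s\cos d=1-\tau,\qquad s\sin d=\tau S.
\end{equation}
Then $d$ is strictly increasing in $\tau$, and
\begin{equation}\label{e204}
1-s^2=2\tau-L\tau^2\in(0,1/L].
\end{equation}
Let $\gamma$ be the geodesic of $M$ starting at $x$ in the direction $e=-Z/S$. We define the $C^1$ mapping
\[
\Phi:\mathcal U\to M\times(0,1),\qquad \Phi(x,y,\tau)=(q,s),\quad q=\gamma(d).
\]
If $q$ lies before the cut point of $x$ along $\gamma$, then \eqref{e203} says that
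\begin{equation}\label{e205}
k(x,q,s)=\tau,\qquad \bar\nabla_z\log k(x,q,s)=Z.
\end{equation}
The first equality holds whenever $\gamma$ is minimizing on $[0,d]$.

\begin{definition}
The \emph{contact set} $\mathcal A$ consists of those $(x,y,\tau)\in\mathcal U$ for which $\gamma$ is minimizing on $[0,d]$ and $x$ is a maximum point of $w/k(\cdot,q,s)$ on $\Sigma$.
\end{definition}

The set $\mathcal A$ is closed in $\mathcal U$. To account for coinciding sheets of the immersion, we call two pairs $(x,y)$, $(x',y')$ \emph{equivalent} if $x,x'$ have the same image in $M$, $w(x)=w(x')$, and the corresponding vectors $Z$ agree. The number $N(x,y)$ of pairs equivalent to $(x,y)$ is a finite Borel function. For each $\tau$, equivalent pairs have the same image under $\Phi$, and either all or none of them give points of $\mathcal A$.

\begin{lemma}\label{l201}
For almost every $(q,s)\in M\times(0,\sin r)$,
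\begin{equation}\label{e206}
\sum_{(x,y,\tau)\in\mathcal A\cap\Phi^{-1}(q,s)}\frac1{N(x,y)}=1.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $q$ we have $0<\dist(\cdot,q)<\pi$ on $\Sigma$. Indeed, either the diameter of $M$ is less than $\pi$, or $M$ is the unit sphere by the maximal diameter theorem. Fix such a point $q$ and $s\in(0,\sin r)$. Let $x$ maximize $w/k(\cdot,q,s)$, and let $\gamma:[0,d]\to M$ be a unit speed minimizing geodesic from $x$ to $q$. Near $x$, the function
\[
\tilde k(z)=1-s\cos\big(\dist(z,\gamma(d/2))+d/2\big)
\]
is smooth and touches $k(\cdot,q,s)$ from above at $x$. Hence $\log w-\log\tilde k$ has a local maximum at $x$. Since
\[
|\bar\nabla\log\tilde k(x)|=\frac{s\sin d}{1-s\cos d}\leq\frac{s}{\sqrt{1-s^2}}<\kappa,
\]
the boundary condition in \eqref{e201} excludes $x\in\partial\Sigma$. Thus $\bar\nabla\log\tilde k(x)=\nabla\log w(x)+y$ for a normal vector $y$. With $\tau=1-s\cos d$, we obtain a point of $\mathcal A\cap\Phi^{-1}(q,s)$.

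For uniqueness, consider the dual function
\[
w^*(q,s)=\max_{z\in\Sigma}\big\{\log w(z)-\log k(z,q,s)\big\}.
\]
It is locally Lipschitz, so we may assume that it is differentiable at $(q,s)$. If $(x,y,\tau)\in\mathcal A\cap\Phi^{-1}(q,s)$, then the smooth function
\[
(q',s')\mapsto\log w(x)-\log\big[1-s'\cos\big(d/2+\dist(\gamma(d/2),q')\big)\big]
\]
touches $w^*$ from below at $(q,s)$. Therefore
\[
\partial_sw^*=\frac{\cos d}{1-s\cos d},\qquad \bar\nabla_qw^*=-\frac{s\sin d}{1-s\cos d}\,\gamma'(d).
\]
The first equation determines $d$, and the second then determines $\gamma$. So the image of $x$ in $M$ is determined by $(q,s)$, and by \eqref{e203} so are $\tau$ and $Z$. Finally $w(x)=\tau\exp w^*(q,s)$. The preimages thus form a single equivalence class.
\end{proof}

\begin{lemma}\label{l202}
Let $(x,y,\tau)\in\mathcal A$ and $0<\tau_1<\tau$. Then $(x,y,\tau_1)\in\mathcal A$, and $D\Phi$ is invertible at $(x,y,\tau_1)$.
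\end{lemma}

\begin{proof}
Write $s_i,d_i,q_i$ for the quantities associated with a parameter $\tau_i$, and put $G=k(\cdot,q,s)/\tau$ and $G_i=k(\cdot,q_i,s_i)/\tau_i$. By \eqref{e203}, for every $\sigma\in\mathbb R$,
\[
g_\tau(\sigma):=\frac{1-s\cos(d-\sigma)}{\tau}=\frac{1-\cos\sigma}{\tau}+\cos\sigma-S\sin\sigma,
\]
which is nonincreasing in $\tau$. Given $z\in M$, let $\sigma=d_1-\dist(z,q_1)$. Then $G_1(z)=g_{\tau_1}(\sigma)$ and $\dist(z,q)\leq d-\sigma$. If $d-\sigma\leq\pi$, it follows that
\[
G(z)\leq g_\tau(\sigma)\leq g_{\tau_1}(\sigma)=G_1(z).
\]
If $d-\sigma>\pi$, then $0<d_1-(d-\pi)<\dist(z,q_1)\leq\pi$, and so
\[
G(z)\leq\frac{1+s}{\tau}=g_\tau(d-\pi)\leq g_{\tau_1}(d-\pi)\leq G_1(z).
\]
Hence $w/w(x)\leq G\leq G_1$ on $\Sigma$, with equality at $x$. This proves the first assertion.

Next choose $\tau_2\in(\tau_1,\tau)$. The points $q_1,q_2$ lie before the cut point of $x$. So $G_1,G_2$ are smooth near $x$ and have the same value and gradient there, and
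\[
\bar\nabla^2G_i(x)=(\tau_i^{-1}-1)\,e\otimes e+S\,\bar\nabla^2\dist(\cdot,q_i)(x).
\]
For a nonzero vector $\xi\perp e$, the Hessian of $\dist(\cdot,q_i)$ in the direction $\xi$ is the least value of the index form among normal fields along $\gamma|_{[0,d_i]}$ with end values $\xi$ and $0$. It is attained only by the Jacobi field. The minimizer for $i=1$, extended by zero, is a competitor for $i=2$ which is not a Jacobi field. Consequently $\bar\nabla^2(G_1-G_2)(x)$ is positive definite. Since $G_2\geq w/w(x)$ on $\Sigma$, the function $\log k(\cdot,q_1,s_1)-\log w$ has a nondegenerate minimum at $x$.

The identities \eqref{e205} hold in a neighborhood of $(x,y,\tau_1)$ in $\mathcal U$. We differentiate them along a vector $\delta=(\delta x,\delta y,\delta\tau)$ in the kernel of $D\Phi$. The tangential part of the second identity gives $\nabla^2(\log k-\log w)\,\delta x=0$, so $\delta x=0$. The two identities then give $\delta\tau=0$ and $\delta y=0$.
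\end{proof}

\subsection{Monotonicity and conservation of mass}
We equip $\mathcal U$ with the measure $dx\,dy\,d\tau$, and $M\times(0,1)$ with the measure $s^{n+1}dq\,ds$. Write the absolute value of the Jacobian of $\Phi$ as $\tau J(x,y,\tau)$, and define
\begin{equation}\label{e207}
j=J/N\ \ \mbox{on }\mathcal A,\qquad j=0\ \ \mbox{on }\mathcal U\setminus\mathcal A.
\end{equation}
The next lemma is a version of the Jacobian monotonicity in \cite{B23}. In fact, $\tau\mapsto\Phi(x,y,\tau)$ is a geodesic of the cone over $M$, which has nonnegative curvature. We give a direct proof.

\begin{lemma}\label{l203}
Suppose that $0<S<\kappa$ at $(x,y)$. Then $j(x,y,\cdot)$ is nonincreasing on $(0,2/L)$ and takes values in $[0,1]$. If it equals $1$ for all small $\tau$, then
\begin{equation}\label{e208}
B:=g_\Sigma+\frac{\nabla^2w}{w}-\langle\II,y\rangle
\end{equation}
vanishes at $x$, where $g_\Sigma$ is the induced metric.
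\end{lemma}

\begin{proof}
We first compute the Jacobian. Let $\Pi$ be the projection onto $e^\perp$, and identify the tangent spaces along $\gamma$ by parallel transport. For a tangent vector $\delta$ to $\mathcal U$, let $\delta Z$ be the covariant derivative of $Z$ in $M$, and let $Y$ be the Jacobi field along $\gamma$ with
\[
Y(0)=\Pi\,\delta x,\qquad Y'(0)=-S^{-1}\Pi\,\delta Z.
\]
Then $\delta q=Y(d)+(\delta d+\langle\delta x,e\rangle)e$. By differentiating \eqref{e203}, we see that the plane vector $\big(\delta s,\,s(\delta d+\langle\delta x,e\rangle)\big)$, rotated through the angle $d$, has components
\begin{align*}
U_1&=-\delta\tau-\tau S\langle\delta x,e\rangle,\\
U_2&=S\,\delta\tau+\tau\,\delta S+(1-\tau)\langle\delta x,e\rangle.
\end{align*}
Put $\mathcal B\delta=\delta x+\delta Z+\langle Z,\delta x\rangle Z$. As $\delta S=-\langle\delta Z,e\rangle$, we have $U_2+SU_1=\langle\delta x-\tau\mathcal B\delta,e\rangle$. Up to sign, the Jacobian of $\Phi$ is the determinant of
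\[
\delta\mapsto\big(sY(d),\,U_2+SU_1,\,U_1\big),
\]
and this map sends $\partial_\tau$ to $(0,0,-1)$. Hence $\tau J=|\det Q(\tau)|$, where
\begin{equation}\label{e209}
Q(\tau)\delta=sY(d)+\langle\delta x-\tau\mathcal B\delta,e\rangle e
\end{equation}
for variations $\delta$ of $(x,y)$.

We now regard $Q$ as a function of $\tau\in[0,2/L)$, and denote $\tau$-derivatives by dots. Since \eqref{e203} describes a uniform motion along a line in polar coordinates,
\[
s^2\dot d=S,\qquad \ddot s=s\dot d^{\,2},\qquad s(0)=1,\quad\dot s(0)=-1,\quad d(0)=0.
\]
Write the Jacobi equation as $Y''+\mathcal RY=0$, where $\mathcal R$ is symmetric, $\mathcal Re=0$ and $\mathcal R\geq\Pi$. Then
\begin{equation}\label{e210}
\ddot Q+\mathcal KQ=0,\qquad \mathcal K=S^2s^{-4}\big(\mathcal R(d)-\Pi\big)\geq0,
\end{equation}
with $Q(0)\delta=\delta x$ and $\dot Q(0)\delta=-\mathcal B\delta$.

Take an orthonormal basis $e_1,\dots,e_{n+1}$ of $T_xM$ with $e_{n+1}$ normal to $\Sigma$. For $i\leq n$, let $\delta_i$ move $x$ in the direction $e_i$, keeping $y$ parallel in the normal bundle. Let $\delta_{n+1}$ fix $x$ and move $y$ in the direction $-e_{n+1}$. In these bases,
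\[
Q(0)=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\qquad
\dot Q(0)=\begin{pmatrix}-B&0\\ *&1\end{pmatrix},
\]
and by \eqref{e210} the last column of $Q$ is $\tau e_{n+1}+O(\tau^3)$. Thus
\begin{equation}\label{e211}
Q=\tilde Q\,\diag(1,\dots,1,\tau),\qquad
\tilde Q=I_{n+1}+\tau\begin{pmatrix}-B&0\\ *&0\end{pmatrix}+O(\tau^2),
\end{equation}
with $\tilde Q$ smooth. In particular $J\to1$ as $\tau\to0$.

Suppose that $(x,y,\tau_0)\in\mathcal A$. By Lemma \ref{l202}, $Q$ is invertible on $(0,\tau_0)$. The matrix $Q^T\dot Q-\dot Q^TQ$ is constant and vanishes at $0$. So $W=\dot QQ^{-1}$ is symmetric, and
\[
\dot W=-W^2-\mathcal K\leq-W^2.
\]
By \eqref{e211}, the upper left $n\times n$ block of $W$ tends to $-B$ as $\tau\to0$. Since $|y|<\kappa$, \eqref{e201} gives
\[
\tr B=n+\frac{\Delta w}{w}-\langle H,y\rangle\geq0.
\]
Let $h_1=\sum_{i\leq n}W_{ii}$ and $h_2=W_{n+1,n+1}$. We have
\begin{equation}\label{e212}
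\dot h_1\leq-\sum_{i\leq n}|We_i|^2,\qquad h_1(0+)\leq0,\qquad \dot h_2\leq-h_2^2.
\end{equation}
It follows that $h_1\leq0$ and $h_2\leq1/\tau$. Therefore
\[
\frac{d}{d\tau}\log J=h_1+h_2-\frac1\tau\leq0\qquad\mbox{on }(0,\tau_0).
\]
Since $N\geq1$ does not depend on $\tau$, this and Lemma \ref{l202} prove the first assertion. If $j=1$ for small $\tau$, then $h_1=0$ there. By \eqref{e212}, $We_i=0$ for $i\leq n$, and letting $\tau\to0$ we get $B=0$.
\end{proof}

From now on we replace $\tau$ by the variable $v=L\tau-1\in(-1,1)$, and write $j(v)$ for $j(x,y,\tau)$. By \eqref{e204},
\begin{equation}\label{e213}
\eta:=1-s^2=\frac{1-v^2}{L},\qquad \tau\,d\tau=\frac{1+v}{L^2}\,dv.
\end{equation}
The set where $Z=0$ has measure zero in the normal bundle, and will be ignored.

\begin{lemma}\label{l204}
For almost every $\eta\in(\cos^2r,1)$,
\begin{equation}\label{e214}
\int_{\{L\eta<1\}}\frac{(1+v)j(v)+(1-v)j(-v)}{2Lv}\,dy\,dx=\frac{\pi\theta}{n}|\Sp^{n-1}|(1-\eta)^{n/2},
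\end{equation}
where $v=\sqrt{1-L\eta}$.
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be a Borel function vanishing outside $(\cos^2r,1)$. By Lemma \ref{l201} and the area formula,
\[
\int_{\mathcal U}\psi(\eta)\,j\,\tau\,d\tau\,dy\,dx=|M|\int_0^1\psi(1-s^2)s^{n+1}ds.
\]
We take $\eta$ as the variable of integration on both sides, using \eqref{e213} on the two branches $v>0$ and $v<0$. Since $|M|=2\pi\theta|\Sp^{n-1}|/n$ and $\psi$ is arbitrary, we obtain \eqref{e214}.
\end{proof}

\section{Derivation of the inequalities}

We first turn the conservation law into estimates for the function
\[
\varphi=\arctan|\nabla\log w|.
\]
On a standard cap, with $w$ the cosine of the distance from the center, $\varphi$ is that distance.

\begin{lemma}\label{l301}
Let $0<r<\pi/2$, and let $w>0$ satisfy \eqref{e201}.
\begin{itemize}
\item[(i)] We have $|\{\varphi<r\}|\geq\theta V(r)$.
\item[(ii)] If $r\leq R_0$, then
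\begin{equation}\label{e301}
\int_{\{\varphi<r\}}\sec^2\varphi\,dx\geq\theta\int_0^r\sec^2t\,A(t)\,dt.
\end{equation}
\item[(iii)] If $|\Sigma|\leq\theta V(r)$, then $\Sigma$ is a standard cap of radius $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha\in\{1/2,3/2\}$. Choose $\rho\in(0,r)$ such that \eqref{e214} holds at $\eta_0=\cos^2\rho$; this is true for almost every $\rho$. We integrate \eqref{e214} against the signed measure
\begin{equation}\label{e302}
\eta_0^{-\alpha}\delta_{\eta_0}-\alpha\,\eta^{-\alpha-1}\mathbf 1_{(\eta_0,1)}\,d\eta,
\end{equation}
where $\delta_{\eta_0}$ is the Dirac mass. This measure gives mass $\eta^{-\alpha}$ to $[\eta_0,\eta)$ for $\eta_0<\eta\leq1$. After an integration by parts and the substitution $\eta=\cos^2t$, we get
\begin{equation}\label{e303}
\int_{\{L\eta_0<1\}}L^{\alpha-1}\Lambda(j)\,dy\,dx=\pi\theta\int_0^\rho\cos^{1-2\alpha}t\,A(t)\,dt,
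\end{equation}
where $b=\sqrt{1-L\eta_0}\in(0,\sin r)$ and
\begin{equation}\label{e304}
\Lambda(h)=\frac{(1+b)h(b)+(1-b)h(-b)}{2b(1-b^2)^\alpha}-\alpha\int_{-b}^b\frac{(1+v)h(v)}{(1-v^2)^{\alpha+1}}\,dv.
\end{equation}

We repeat the computation with $j$ replaced by $1$. The normal space is a line and $L=\sec^2\varphi+|y|^2$. For $\eta<\cos^2\varphi$, put $a^2=\eta^{-1}-\sec^2\varphi$ and $y=a\sin t$. Then
\[
\int_{\{y\,:\,L\eta<1\}}\frac{dy}{L\sqrt{1-L\eta}}=\frac1{\sqrt\eta}\int_{-\pi/2}^{\pi/2}\frac{dt}{\sec^2\varphi+a^2\sin^2t}=\pi\cos\varphi.
\]
For $\eta\geq\cos^2\varphi$ the domain of integration is empty. Integrating against \eqref{e302}, we obtain
\begin{equation}\label{e305}
\int_{\{L\eta_0<1\}}L^{\alpha-1}\Lambda(1)\,dy\,dx=\pi\int_{\{\varphi<\rho\}}\cos^{1-2\alpha}\varphi\,dx.
\end{equation}

On $\{L\eta_0<1\}$ we have $S<\kappa$. By Lemma \ref{l203}, $0\leq1-j(v)\leq1-j(b)$ for $|v|\leq b$. Hence
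\[
\Lambda(1-j)\geq D_\alpha(b)\big(1-j(b)\big),\qquad
D_\alpha(b)=\frac{1+b}{2b(1-b^2)^\alpha}-2\alpha\int_0^b\frac{dv}{(1-v^2)^{\alpha+1}}.
\]
Subtracting \eqref{e303} from \eqref{e305}, we arrive at
\begin{equation}\label{e306}
\begin{split}
\int_{\{\varphi<\rho\}}\cos^{1-2\alpha}\varphi\,dx&-\theta\int_0^\rho\cos^{1-2\alpha}t\,A(t)\,dt\\
&\geq\frac1\pi\int_{\{L\eta_0<1\}}L^{\alpha-1}D_\alpha(b)\big(1-j(b)\big)\,dy\,dx.
\end{split}
\end{equation}
The term subtracted in $D_\alpha$ equals $b(1-b^2)^{-1/2}$ for $\alpha=1/2$, and $b(3-2b^2)(1-b^2)^{-3/2}$ for $\alpha=3/2$. Therefore
\begin{equation}\label{e307}
D_{1/2}(b)=\frac{(1-b)(1+2b)}{2b(1-b^2)^{1/2}},\qquad
D_{3/2}(b)=\frac{(1-b)(1+2b-4b^2-4b^3)}{2b(1-b^2)^{3/2}}.
\end{equation}
We have $D_{1/2}(b)\geq1-b>0$ on $(0,1)$. The cubic in $D_{3/2}$ is concave for $b\geq0$, and its values at $0$ and $1/\sqrt3$ are $1$ and $(2-\sqrt3)/(3\sqrt3)$. So $D_{3/2}>0$ on $(0,\sin R_0]$. Letting $\rho\uparrow r$ in \eqref{e306} proves (i) and (ii).

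Now suppose that $|\Sigma|\leq\theta V(r)$. By (i), $|\Sigma|=\theta V(r)$ and $\varphi<r$ almost everywhere. For $\alpha=1/2$ the left hand side of \eqref{e306} tends to zero as $\rho\uparrow r$, while $L^{-1/2}D_{1/2}(b)\geq(1-\sin r)\cos r$. Hence
\[
\int_{\{L\eta_0<1\}}\big(1-j(b)\big)\,dy\,dx\to0.
\]
By Lemma \ref{l203} this integral is nonnegative and nondecreasing in $\rho$, so it vanishes. Thus, for almost every $(x,y)$ with $S<\kappa$, we have $j(v)=1$ for $v\leq0$, and Lemma \ref{l203} gives $B=0$. By continuity $B=0$ whenever $S<\kappa$. Since $B$ is affine in $y$ and $\{\varphi<r\}$ is dense, we conclude that
\begin{equation}\label{e308}
\II=0,\qquad \nabla^2w=-w\,g_\Sigma\qquad\mbox{on }\Sigma.
\end{equation}

We finish with Obata's argument \cite{O}. By \eqref{e201}, $w$ attains its maximum at an interior point $o$, and we may assume that $w(o)=1$. By \eqref{e308}, $w^2+|\nabla w|^2=1$ on the component containing $o$. Hence $w\leq\cos r$ on the boundary of that component. Along a unit speed geodesic $c(t)$ of $\Sigma$ issuing from $o$, we have $w=\cos t$ and $\nabla w=-\sin t\,c'(t)$. So these geodesics stay in the interior for $t<r$ and, being gradient lines of $w$, do not meet again. By \eqref{e308}, the level set $\{w=\cos t\}$ has all principal curvatures equal to $\cot t$. The metric in polar coordinates at $o$ is therefore $dt^2+\sin^2t\,g_{\Sp^{n-1}}$ for $t<r$.

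It follows that $V(r)\leq|\Sigma|=\theta V(r)$. Hence $\theta=1$, and the open ball of radius $r$ about $o$ is dense in $\Sigma$. By the equality case of Bishop's theorem, $M$ is the unit sphere. As $\II=0$, the geodesics of length $r$ from $o$, which cover $\Sigma$, are mapped onto the radii of a ball in an equator. This proves (iii).
\end{proof}

If $\Sigma$ is connected, the infimum $\lambda(r)$ in \eqref{e104} is attained by a solution of
\begin{equation}\label{e309}
\Delta w+\lambda(r)w=\tan r\,|H|w\ \ \mbox{in }\Sigma,\qquad \partial_\nu w=-\tan r\,w\ \ \mbox{on }\partial\Sigma.
\end{equation}
Since $|H|$ is Lipschitz, Schauder theory and the Hopf lemma \cite{GT} show that $w$ is $C^2$ and can be taken positive up to the boundary. It satisfies \eqref{e201} whenever $\lambda(r)\leq n$. Moreover, $\lambda$ is continuous on $[0,\pi/2)$ and $\lambda(0)=0$.

\begin{proof}[Proof of Theorem \ref{t102}]
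Suppose that $\lambda(R)\leq n$. This eigenvalue is attained on a component $\Sigma'$ of $\Sigma$. By Lemma \ref{l301} (iii), $\Sigma'$ is a standard cap of radius $R$, and the volume bound forces $\Sigma'=\Sigma$. On a standard cap, the cosine of the distance from the center is a positive solution of \eqref{e309} with eigenvalue $n$, so $\lambda(R)=n$. This proves the first assertion.

Since $A'(t)=(n-1)\cot t\,A(t)$, we have
\begin{equation}\label{e310}
\tan R\,A(R)=\int_0^R(n-1+\sec^2t)A(t)\,dt\leq(n+\tan^2R)V(R).
\end{equation}
Taking $f$ constant in \eqref{e104} gives $|\partial\Sigma|+\int_\Sigma|H|\geq n\cot R\,|\Sigma|$, and \eqref{e105} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t101}]
Assume first that $\Sigma$ is connected. By Theorem \ref{t102} and continuity, there is $r\in(0,R]$ with $\lambda(r)=n$. For the corresponding eigenfunction,
\[
\Delta\log w=\tan r\,|H|-n-\tan^2\varphi.
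\]
We integrate this equation and use \eqref{e301}, together with the identity in \eqref{e310} at radius $r$:
\[
\begin{split}
\tan r\left(|\partial\Sigma|+\int_\Sigma|H|\right)&=(n-1)|\Sigma|+\int_\Sigma\sec^2\varphi\\
&\geq(n-1)\theta V(R)+\theta\big(\tan r\,A(r)-(n-1)V(r)\big).
\end{split}
\]
Consequently
\begin{equation}\label{e311}
|\partial\Sigma|+\int_\Sigma|H|\geq\theta A(R)+(n-1)\theta\int_r^R(\cot r-\cot t)A(t)\,dt,
\end{equation}
which implies \eqref{e103}. If equality holds in \eqref{e103}, then $r=R$, and $\Sigma$ is a standard cap by Theorem \ref{t102}. Conversely, a standard cap gives equality.

If $\Sigma$ has several components $\Sigma_i$, write $|\Sigma_i|=\theta V(R_i)$ with $R_i<R$. As $dA/dV=(n-1)\cot t$, the area $A$ is a strictly concave function of $V$ vanishing at $0$. So $A/V$ is strictly decreasing, and
\[
|\partial\Sigma|+\int_\Sigma|H|\geq\sum_i\theta A(R_i)>\frac{A(R)}{V(R)}\sum_i|\Sigma_i|=\theta A(R).
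\]
This completes the proof.
\end{proof}

\begin{remark}\label{r301}
The inequality \eqref{e103} is optimal for every value of the ambient volume. Given $\theta_0\in(0,1)$ and $R\in(0,\pi/2)$, we construct smooth manifolds of sectional curvature at least $1$, and totally geodesic hypersurfaces in them, such that
\begin{equation}\label{e312}
\theta\to\theta_0,\qquad|\Sigma|\to\theta_0V(R),\qquad|\partial\Sigma|\to\theta_0A(R).
\end{equation}
Write the points of $\Sp^{n+1}\subset\mathbb C\times\mathbb R^n$ as $(e^{i\psi}\sin\beta,\,\omega\cos\beta)$, where $\omega\in\Sp^{n-1}$ and $0\leq\beta\leq\pi/2$. For small $\varepsilon>0$, choose a smooth function $0<\chi\leq1$, equal to $1$ outside a compact subset of $(0,\varepsilon)$, with $\int_0^{\pi/2}(1-\chi)\cot=-\log\theta_0$. This is possible because $\cot$ is not integrable at $0$. Set
\[
f_1=\sin\beta\,\exp\Big(-\int_0^\beta(1-\chi)\cot\Big),\qquad
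f_2=\cos\beta\,\exp\Big(-\int_\beta^{\pi/2}(1-\chi)\tan\Big).
\]
Then $g_\varepsilon=\chi^2d\beta^2+f_1^2d\psi^2+f_2^2g_{\Sp^{n-1}}$ is a smooth metric on $\Sp^{n+1}$. Let primes denote derivatives with respect to the arclength $\chi\,d\beta$, so that $f_1'=f_1\cot\beta$ and $f_2'=-f_2\tan\beta$. The eigenvalues of the curvature operator of this doubly warped product are among
\begin{gather*}
-\frac{f_1''}{f_1}=\frac{\csc^2\beta}{\chi}-\cot^2\beta,\qquad
-\frac{f_2''}{f_2}=\frac{\sec^2\beta}{\chi}-\tan^2\beta,\\
-\frac{f_1'f_2'}{f_1f_2}=1,\qquad
\frac{1-(f_2')^2}{f_2^2}=\frac1{f_2^2}-\tan^2\beta.
\end{gather*}
All of them are at least $1$, because $\chi\leq1$ and $f_2\leq\cos\beta$.

The hypersurface $\Sigma=\{\omega_n\cos\beta=0,\ \omega_1\cos\beta\geq\cos R\}$ lies in the fixed set of an isometric reflection, so it is totally geodesic. It is also invariant under rotations in $\psi$. The metric $g_\varepsilon$ is bounded above by the round metric, and on $\{\beta\geq\varepsilon\}$ it is the round metric with $d\psi$ replaced by $\theta_0\,d\psi$. Letting $\varepsilon\to0$ gives \eqref{e312}.
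\end{remark}

\begin{remark}\label{r302}
The hypothesis $R\leq R_0$ enters only through the sign of $D_{3/2}$ in \eqref{e307}. This function changes sign at $b=0.585\ldots$, slightly above $1/\sqrt3$. Beyond that value, the monotonicity of $j$ no longer implies $\Lambda(j)\leq\Lambda(1)$. We do not know whether \eqref{e103} holds for all $R\leq\pi/2$.

At the other end, as $R\to0$ the right hand side of \eqref{e103} is asymptotic to $n(\theta|B^n|)^{1/n}|\Sigma|^{(n-1)/n}$, where $B^n$ is the Euclidean unit ball. This is the bound of \cite{B23}, with the ratio \eqref{e101} in place of the asymptotic volume ratio.
\end{remark}

\end{document}
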